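# The existence and stability of multiple spike solutions for a planar crime model with finite diffusivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the crime model of Short et al. in a smooth bounded planar domain when the diffusivity $\varepsilon^2$ of the attractiveness is small. Berestycki, Mei and Wei constructed one radial spike in a disc when the diffusivity $D$ of the criminals is much larger than $\varepsilon^{-4}$. We construct steady states with any number $K$ of spikes, without symmetry, for $D$ ranging from an explicit threshold of order $|\log\varepsilon|/K$ up to order $\varepsilon^{-4}|\log\varepsilon|$. When the uniform state is Turing stable, there is no lower threshold and $D$ may be fixed. The spikes lie near a nondegenerate critical point of a Green function energy. We prove that the solution is linearly stable exactly when this point is a local minimum and, for $K\ge2$, $D$ is below the competition threshold predicted by Kolokolnikov, Ward and Wei.

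## 1. Introduction

Let $\Omega\subset\mathbb R^2$ be a smooth bounded domain. Short et al. [8, 9] describe residential burglary by the system

$$
\begin{cases}
A_t=\varepsilon^2\Delta A-A+PA+\alpha,& x\in\Omega,\\
\tau P_t=D\nabla\cdot\big(\nabla P-2\frac PA\nabla A\big)-PA+\gamma,& x\in\Omega,\\
\partial_nA=\partial_nP=0,& x\in\partial\Omega.
\end{cases}\tag{1.1}
$$

Here $A$ is the attractiveness and $P$ is the density of criminals. The constants $\alpha,\gamma,\tau>0$ are fixed, $\varepsilon$ is small, and $D$ may depend on $\varepsilon$. Simulations with $D$ of order one settle into isolated hotspots, or spikes. We ask for which $D$ such patterns exist, where the spikes lie, and whether they are stable.

We first recall related work. Bifurcation from the constant state is studied in [3, 9], and the radial evolution problem in [13]. In one dimension, multiple spikes were analysed formally by Kolokolnikov, Ward and Wei [4] and constructed by Berestycki, Wei and Winter [2]; see also [6]. Tse and Ward [10] treated $D=O(1)$ in one dimension by asymptotics and numerics, and found a threshold at which new spikes are inserted into the background. In the plane, [4] derives a formal competition threshold for quasi-equilibrium patterns. Berestycki, Mei and Wei [1] constructed one radial spike in a disc for $D\gg\varepsilon^{-4}$ and studied its stability.

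In the regime of [1], $P/A^2$ is almost constant. For $D$ of order one it varies by a factor of about $\varepsilon^{-4}$, and the spikes interact through a nonlinear background.

To state the results, put $L=|\log\varepsilon|$. Let $w$ be the positive radial decaying solution of $\Delta w-w+w^3=0$ in $\mathbb R^2$, and let $m_n=\int w^n$. Set $H_0(p)=3p+2\log(1-p)$. For a fixed integer $K\geq1$ define

$$
D_-=\frac{|\Omega|(\gamma-\alpha/2)L}{2\pi K H_0(1/3)},\qquad D_+=\frac{\gamma^3|\Omega|^3L}{4\pi\alpha^2m_3^2K^3\varepsilon^4}.
$$

We assume one of the following.

- **(H1)** $\gamma<\alpha/2$ and $D>0$ is fixed.
- **(H2)** $D\to\infty$ and, for some $\delta>0$, $D_-+\delta L\le D\le D_+/\delta$ and $|D/D_+-1|\ge\delta$.

In both cases the equation

$$
\frac{2\pi D}{L}H_0(p)=\frac{|\Omega|}{K}\Big(\gamma-\frac{\alpha p}{1-p}\Big)=:S\tag{1.2}
$$

has a unique root $p\in(0,1/3)$, and this root stays away from $1/3$.

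Put $\nu=(\alpha+\gamma)^2/(D(\alpha-2\gamma))$ under (H1) and $\nu=0$ under (H2). Let $G=G_\nu$ be the Neumann Green function of mean zero with $(-\Delta+\nu)G(\cdot,\xi)=\delta_\xi-|\Omega|^{-1}$. With $G^{\rm reg}(x,\xi)=G(x,\xi)+\frac1{2\pi}\log|x-\xi|$, define

$$
\mathcal W(\xi_1,\dots,\xi_K)=\sum_jG^{\rm reg}(\xi_j,\xi_j)+\sum_{i\ne j}G(\xi_i,\xi_j).
$$

**Theorem 1.1.** *Assume (H1) or (H2), and let $\xi^0$ be a nondegenerate critical point of $\mathcal W$. For small $\varepsilon$ there are points $\xi^\varepsilon\to\xi^0$ and a positive steady state $(A_\varepsilon,P_\varepsilon)$ of (1.1) such that, locally uniformly in $y$,*

$$
\frac{m_3\varepsilon^2}{S}A_\varepsilon(\xi_j^\varepsilon+\varepsilon y)\to w(y),\qquad P_\varepsilon(\xi_j^\varepsilon+\varepsilon y)\to w^2(y).
$$

*Locally uniformly away from the points $\xi_j^0$, we have $P_\varepsilon-p\to0$ and $A_\varepsilon-\alpha/(1-p)\to0$. Moreover $P_\varepsilon<1/3$ outside the discs $B_{\sqrt\varepsilon}(\xi_j^\varepsilon)$.*

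**Theorem 1.2.** *Suppose that $\nabla^2\mathcal W(\xi^0)$ is positive definite, and that $K=1$ or $D<D_+$. Then, for small $\varepsilon$, every eigenvalue of the linearization of (1.1) at $(A_\varepsilon,P_\varepsilon)$ has negative real part. If either condition fails, there is an eigenvalue with positive real part.*

The value $D_+$ is the formal threshold of [4, (1.5)]. As $D$ decreases to $D_-$, the background density $p$ tends to the Turing threshold $1/3$. The order of $D_-$ cannot be improved.

**Theorem 1.3.** *Let $\gamma>\alpha/2$ and $D\ge1$. There is $c=c(\alpha,\gamma,\Omega)>0$ such that the following holds for small $\varepsilon$. If a positive steady state satisfies $P\le1/3$ outside $n$ discs of radius $\sqrt\varepsilon$, then $n\ge cL/D$.*

The function $\mathcal W$ always has a minimum, but its nondegeneracy is an assumption. We do not treat $D$ close to $D_\pm$ or $K\to\infty$, and we do not prove that the constant in $D_-$ is optimal.

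The overall scheme is the Lyapunov–Schmidt reduction used for spikes in [2, 11]. Two observations make it work for finite $D$. Away from the spikes, a Kirchhoff transform turns the system into one semilinear equation. In the eigenvalue problem, the drift can be removed by a complex integrating factor whose argument is at most $\log(3/2)<\pi/2$. This gives one energy estimate for the whole range of $D$.

Section 2 contains the reduction to a single equation and the approximate solutions. Section 3 derives a nonlocal eigenvalue problem. Theorems 1.1, 1.2 and 1.3 are proved in Sections 4, 5 and 6.

We write $f\lesssim g$ for $f\le Cg$, and $f\preceq g$ or $f=O^*(g)$ for $|f|\le CL^Cg$. It suffices to argue along subsequences, so bounded parameters may be assumed to converge.

## 2. Reduction to a single equation

Let $L_0=\Delta-1+3w^2$. This operator has exactly one positive eigenvalue $\mu_0$, which is simple with a positive radial eigenfunction. Its kernel is spanned by $\partial_1w,\partial_2w$ [5, 7].

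Put $V=P/A^2$, $y=x/\varepsilon$, $\Omega_\varepsilon=\Omega/\varepsilon$ and $\kappa=\varepsilon^2/D$. Steady states solve

$$
\Delta A-A+\alpha+VA^3=0,\qquad\nabla\cdot(A^2\nabla V)=\kappa(VA^3-\gamma)\quad\text{in }\Omega_\varepsilon.\tag{2.1}
$$

For $0\le V<4/(27\alpha^2)$, let $\mathcal A(V)$ be the smallest positive root of $A=\alpha+VA^3$. Then $V\mathcal A^2=1-\alpha/\mathcal A<1/3$, and

$$
\mathcal H(V):=\int_0^V\mathcal A^2=H_0(V\mathcal A^2).
$$

Define $\Gamma$ by $\Gamma(\mathcal H(V))=\mathcal A(V)-\alpha-\gamma$. Where $\Delta A$ is negligible, (2.1) becomes $D\Delta_xH=\Gamma(H)$ for $H=\mathcal H(V)$.

Set

$$
a_*=\frac S{m_3\varepsilon^2},\qquad\sigma=\frac S{2\pi D},\qquad\theta=\frac{\alpha^2}{a_*^2\sigma L}.
$$

By (1.2), $\sigma L=H_0(p)$ and $S\asymp\min(1,D/L)$. Hence

$$
\varepsilon^5\lesssim\sigma\lesssim L^{-1},\qquad D^{-1}\lesssim\sigma L,\qquad\kappa=\frac{2\pi\sigma}{m_3a_*},\qquad\theta\to\theta_0\in[0,\infty)\setminus\{\tfrac12\}.\tag{2.2}
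$$

If $\theta_0>0$, then $L/D\to0$, $\sigma L\to0$ and $\theta\sim D/(2D_+)$. Thus $D<D_+$ corresponds to $\theta_0<1/2$.

We write $s$ for the distance in $y$ to the nearest spike centre and $\vartheta$ for the polar angle. We put $\ell=L/(L+s)$ and

$$
R=20L,\qquad R_1=\varepsilon^{-1/3},\qquad R_2=\varepsilon^{-2/5},\qquad R_3=\varepsilon^{-1}L^{-2}.
$$

The number $s_0>2$ is a large constant. The cutoff $\chi$ equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$.

### 2.1. The profile of one spike

**Lemma 2.1.** *Let $a=a_*e^t$ with $|t|\le1/10$. Then (2.1) has a radial solution on $s\le2R_2$ with $V(0)=a^{-2}$ and $A=\mathcal A(V)+aw+u$, where*

$$
|u|+|u'|\lesssim\frac{\log L}L(aw+\ell),\qquad|A^2V'|\lesssim\sigma\min(s,1/s),\tag{2.3}
$$

$$
sA^2V'=\sigma e^t(1+o(1)),\quad\mathcal H(V)=\sigma e^t\log s+\sigma L(\theta e^{-2t}+o(1))\quad\text{for }s\ge R/4.\tag{2.4}
$$

*Also $|u|+|u'|\preceq s^{-2}$ for $s\ge R_1$. These estimates may be differentiated any number of times in $t$.*

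We shall use the weights

$$
\omega=\frac1{1+s}+\frac1A,\qquad U(s)=\frac{C_1}{a^2}+\int_0^s\frac{\min(\rho,1/\rho)}{A^2(\rho)}\,d\rho,
$$

where $C_1$ is a large constant. Note that $A\asymp aw+1$, and that $aw=1$ at a point $s\sim2L$. Therefore (2.3) gives, for $s\le R$,

$$
A^2U\lesssim\omega,\qquad U(R)\asymp1,\qquad|V-a^{-2}|\lesssim\sigma U,\qquad P\lesssim w^2+\sigma\omega+a^{-2}.\tag{2.5}
$$

*Proof.* Let $\bar P=0$ for $s\le R$, and $H_0(\bar P)=\sigma e^t\log(s/R)$ for $s\ge R$. Then $3\bar P\le1-c$. Put $T=L_0+3\bar P$ and $\varrho=aw/(1+s)+\ell$.

If $u$ is radial, $|Tu|\le\varrho$ and $u(2R_2)=0$, then

$$
\|u\|:=\sup\frac{|u|+|u'|}{aw+\ell}\lesssim\log L.
$$

Indeed, $T(aw\log(2+s)+\ell)\le-c\varrho$ for $s\ge s_0$. On $s\le s_0$ the function $u/a$ is bounded, since otherwise a normalized limit would be a decaying radial element of $\ker L_0$.

Given $u$ with $\|u\|\le\delta_1:=C(\log L)/L$, put $A=\mathcal A(V)+aw+u$ and solve

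$$
sA^2V'=\kappa\int_0^s(VA^3-\gamma)\rho\,d\rho,\qquad V(0)=a^{-2}.
$$

The integral is dominated by the contribution of $aw^3$. A continuity argument gives the second bound in (2.3), (2.4) and (2.5), with relative error $O(\delta_1)$ in the flux.

The first equation of (2.1) reads

$$
Tu=g(u):=aw^3+3(w^2+\bar P)u-V(A^3-\mathcal A^3)-\Delta\mathcal A(V).
$$

For $s\le R$, (2.5) gives $V(A^3-\mathcal A^3)=aw^3+3w^2u+O((\delta_1^2+\sigma+a^{-1})\varrho)$. For $s\ge R$ this term equals $3\bar Pu+O(\delta_1^2\ell)$. The equation for $V$ gives $|\Delta\mathcal A(V)|\lesssim\sigma/(1+s)$. Hence $|g(u)|\lesssim\varrho/L$.

The same computation for differences gives $|g(u)-g(\tilde u)|\lesssim\delta_1\|u-\tilde u\|\varrho$. So $T^{-1}g$ is a contraction. We may keep $T$ fixed when $t$ varies locally, and the $t$-derivatives of $g$ obey the same bounds. This proves the assertion on derivatives.

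Finally, for $s\ge R$ we now have $|A'|\preceq1/s$, hence $|\Delta\mathcal A(V)|\preceq s^{-2}$. The maximum principle gives $|u|\preceq s^{-2}+e^{-c(s-R)}$. ∎

Define $\hat\sigma(t)=sA^2V'$ and $\hat H(t)=\mathcal H(V)-\hat\sigma\log(\varepsilon s)$, both evaluated at $s=R_1$. Then

$$
\hat\sigma=\sigma(e^t+o(1)),\qquad\hat H=\sigma L(e^t+\theta e^{-2t}+o(1)).
$$

For $R_1\le s\le2R_2$ we have

$$
\mathcal H(V)=\hat\sigma\log(\varepsilon s)+\hat H+O^*(\sigma\varepsilon^{2/3}),\tag{2.6}
$$

and the derivative of the error is $O^*(\sigma\varepsilon^{2/3}/s)$.

### 2.2. The background

Keep $\Gamma$ unchanged on $[0,\sigma L+c]$, with $c>0$ small. Extend it to $\mathbb R$ with $\Gamma'\asymp1$ and bounded higher derivatives. Derivatives in $\xi$ are taken after pulling back by diffeomorphisms of $\Omega$ that are translations near the points $\xi_j^0$ and the identity near $\partial\Omega$.

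**Lemma 2.2.** *For $\xi$ near $\xi^0$ there are numbers $t_j(\xi)\to0$ and a solution of*

$$
D\Delta_xH=\Gamma(H)+2\pi D\sum_j\hat\sigma(t_j)\delta_{\xi_j},\qquad\partial_nH=0,
$$

*such that, with $r=|x-\xi_j|$,*

$$
H=\hat\sigma(t_j)\log r+\hat H(t_j)+\beta_j\cdot(x-\xi_j)+O(\sigma r^{5/3}).\tag{2.7}
$$

*All $\xi$-derivatives of $t_j$ and $\beta_j/\sigma$ are bounded, and $-\beta_j/(\pi\sigma)\to\nabla_{\xi_j}\mathcal W$ in $C^1$.*

*Proof.* Put $\bar H=\sigma Lz$ and $\bar\nu=\Gamma'(\bar H)/D$. We look for

$$
H=\bar H-2\pi\sum_j\hat\sigma(t_j)G_{\bar\nu}(\cdot,\xi_j)+\tilde H,
$$

where

$$
D\Delta\tilde H-\Gamma'(\bar H)\tilde H=\Gamma(H)-\Gamma(\bar H)-\Gamma'(\bar H)(H-\bar H).
$$

The operator on the left has an inverse from $L^6$ to $W^{2,6}$ that is bounded uniformly in $D$. A contraction gives $\tilde H=O(\sigma^2)$ in $W^{2,6}\subset C^{1,2/3}$, together with its parameter derivatives.

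It remains to solve

$$
\Gamma(\sigma Lz)+\frac{2\pi D}{|\Omega|}\sum_j\hat\sigma(t_j)=0,\qquad z+O(1/L)=\frac{\hat H(t_j)}{\sigma L}\quad(j=1,\dots,K).
$$

By (1.2) these equations hold up to $o(1)$ at $t=0$, $z=1+\theta$. Up to $o(1)$, their linearization there is

$$
\Gamma'\sigma L\,\dot z+\frac S{|\Omega|}\sum_j\dot t_j=0,\qquad\dot z=(1-2\theta)\dot t_j.
$$

It is uniformly invertible, because $\sigma L+S\asymp1$, $\theta_0\ne1/2$, and $\sigma L\to0$ when $\theta_0>0$. The implicit function theorem applies. Only the $O(1/L)$ terms depend on $\xi$, so $\nabla_\xi t_j\to0$. Since $\bar\nu\to\nu$, the assertion on $\beta_j$ follows. ∎

### 2.3. Approximate solutions

Let $(A_j,V_j)$ be the profile with $a_j=a_*e^{t_j}$ centred at $\xi_j/\varepsilon$, and put $\chi_1=\chi(s/R_1)$. Define

$$
V=\chi_1V_j+(1-\chi_1)\mathcal H^{-1}(H),\qquad A=\mathcal A(V)+\chi_1(A_j-\mathcal A(V_j)),\qquad P=VA^2.
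$$

For $s\ge R/4$ we have

$$
\begin{gathered}A=\mathcal A(V)+o(1)\ \text{in }C^1,\qquad P\le\tfrac13-c,\qquad P\lesssim\sigma L,\\|\nabla V|\lesssim\sigma/s,\qquad\mathcal H(V)=\sigma(\theta L+\log s)+o(\sigma L).\end{gathered}\tag{2.8}
$$

For $s\ge R_3$ we have $V=V_\infty+o(1)$, where $\mathcal H(V_\infty)=\bar H$.

We write perturbations as $(A(1+\phi),V+W)$, with $\phi$ and $W$ satisfying the Neumann condition. We put $\Phi=(\phi,W)$, $B=A\phi$ and $Z=A^2W$. On $\Omega_\varepsilon$ define

$$
\|\Phi\|_{\mathcal X}=\|\phi\|_{C^{2,2/3}}+\|Z\|_{C^{2,2/3}}+\sigma^{-1}\|A^2\nabla W\|_{C^{1,2/3}\cap L^2},
$$

$$
\|(f_1,f_2)\|_{\mathcal Y}=\|f_1\|_{C^{2/3}}+\sigma^{-1}\inf\big(\|F\|_{C^{1,2/3}\cap L^2}+\|g\|_{C^{2/3}\cap L^1}\big).
$$

The infimum is over decompositions $f_2=\nabla\cdot F+g$ with $F\cdot n=0$. The first equation of (2.1) is always divided by $A$.

**Lemma 2.3.** *The residual of $(A,V)$ in (2.1) is $O^*(\varepsilon^{2/3})$ in $\mathcal Y$.*

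*Proof.* It vanishes for $s\le R_1$. For $s\ge2R_1$ the only error is $\Delta\mathcal A(V)=O^*(s^{-2})$.

The remaining annulus has area $O(\varepsilon^{-2/3})$. There (2.6) and (2.7) show that $V_j-\mathcal H^{-1}(H)=O^*(\sigma\varepsilon^{2/3})$, with gradient $O^*(\sigma\varepsilon)$. The first error is $O^*(\varepsilon^{2/3})$. The second is $\nabla\cdot F+g$, where

$$
F=A^2\nabla V-\chi_1A_j^2\nabla V_j-(1-\chi_1)\nabla H=O^*(\sigma\varepsilon),\qquad g=O^*(\sigma\varepsilon^{4/3}).
$$

Interior estimates give the same bounds for the Hölder norms. ∎

## 3. A nonlocal eigenvalue problem

The linearization at $(A,V)$ with spectral parameter $\lambda$ is

$$
\mathcal L_\lambda\Phi=\begin{pmatrix}A^{-1}[\Delta B-(1+\lambda-3P)B]+Z\\[2pt]\nabla\cdot(A^2\nabla W+2\phi A^2\nabla V)-\kappa[(3A+2\tau\lambda)P\phi+(A+\tau\lambda)Z]\end{pmatrix}.
$$

In this section $\operatorname{Re}\lambda\ge0$ and $\lambda$ stays bounded. We shall show that $\mathcal L_\lambda$ is governed by the problem

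$$
(L_0-\lambda)b=\mu\,w^3\,\frac{\int w^2b}{m_3},\qquad b\in H^2(\mathbb R^2)\text{ radial}.\tag{3.1}
$$

### 3.1. The limit problem

The next lemma is due to Wei and Zhang [12]. We include a short proof. Put $\mathcal F(\lambda)=m_3^{-1}\int w^2(L_0-\lambda)^{-1}w^3$.

**Lemma 3.1.** *Problem (3.1) has only the trivial solution if $2<\mu\le3$ and $\operatorname{Re}\lambda\ge0$, or if $\lambda=0$ and $\mu\ne2$. If $0<\mu<2$, then $\mu\mathcal F(\lambda_*)=1$ for some $\lambda_*\in(0,\mu_0)$.*

*Proof.* We have $L_0w=2w^3$, $L_0(w+y\cdot\nabla w)=2w$ and $m_4=2m_2$. So $\mathcal F(0)=1/2$, while $\mathcal F\to+\infty$ as $\lambda\uparrow\mu_0$. This settles the case $\lambda=0$ and the last assertion.

On radial functions, the form $[f,g]=m_2\langle L_0^{-1}f,g\rangle$ has exactly one positive direction. For $e_n=w^n/m_{n+1}$ we compute

$$
[e_1,e_1]=0,\qquad[e_1,e_2]=\tfrac16,\qquad[e_1,e_3]=[e_2,e_3]=[e_3,e_3]=\tfrac14.
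$$

We claim that $[e_2,e_2]>0$. Let $\varphi=L_0^{-1}w^2$. Each component of $\{\varphi>0\}$ carries a positive direction of $L_0$, so there is exactly one component, say $\{w_1<w<w_2\}$. Then $\int\varphi w(w-w_1)(w_2-w)\ge0$, which gives

$$
(w_1+w_2)\int\varphi w^2\ge\int\varphi w^3+w_1w_2\int\varphi w>0.
$$

The form is negative definite on the orthogonal complement of $e_1,e_3$. The component of $e_2$ there is $e_2^\perp=e_2-\frac13e_1-\frac23e_3$, and $-[e_2^\perp,e_2^\perp]\le\frac29$.

Let $b$ solve (3.1) with $\lambda\ne0$. Put

$$
x_n=\langle b,e_n\rangle,\qquad u=x_3-x_1,\qquad z=x_2-x_1-\tfrac23u,\qquad g=L_0b/m_2.
$$

Then $[g,e_n]=x_n$ and $z=[g^\perp,e_2^\perp]$. The Cauchy–Schwarz inequality on the complement gives

$$
[g,g]\le8\operatorname{Re}(x_1\bar x_3)-4|x_1|^2-\tfrac92|z|^2.
$$

Testing (3.1) with $w$ and with $b$ gives $\lambda x_1=4x_3-2\mu x_2$ and $[g,g]=\lambda\|b\|^2/m_2+2\mu x_2\bar x_3$. Consequently

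$$
\lambda x_1\bar u=\lambda\big(\|b\|^2/m_2-|x_1|^2\big)+\Theta,\qquad\Theta\ge4|u|^2+\tfrac92|z|^2,
$$

where the bracket is nonnegative. Dividing by $\lambda$ shows that $\operatorname{Re}(x_1\bar u)\ge0$.

Now insert $\lambda x_1=(4-2\mu)x_1+(4-\frac43\mu)u-2\mu z$ and take real parts:

$$
\tfrac43\mu|u|^2+2\mu\operatorname{Re}(z\bar u)+\tfrac92|z|^2\le0.
$$

Since $\mu<6$, we get $u=z=0$, and then $x_1=x_2=0$. Thus $L_0b=\lambda b$ and $b\perp w$, so $b=0$. ∎

### 3.2. A priori estimates

Let $\zeta_j=\chi(s)\nabla w(y-\xi_j/\varepsilon)$. We consider

$$
\mathcal L_\lambda\Phi=\Big(f_0+f_1+A^{-1}\sum_ja_jc_j\cdot\zeta_j,\ f_2\Big),\qquad c_j\in\mathbb C^2.\tag{3.2}
$$

Here $f_0$ is a *core source of size $N_0$*. This means that $\|f_0\|_{C^{2/3}}\le N_0$ and $|f_0|\le N_0\ell$, and that on each disc $s\le R$ the function $f_0$ is the sum of a radial function supported in $s\le2$ and a function of angular frequency one.

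With $C_0$ large, put $\eta_j=a_j^2W(\xi_j/\varepsilon)$ and

$$
N=\sum_j(|c_j|+|\eta_j|)+\|\phi\|_{L^2(s\le s_0+1)}+N_0+L^{C_0}\|(f_1,f_2)\|_{\mathcal Y}.
$$

Introduce the following functions of $V$:

$$
k=\frac{\mathcal A^2}{1+\lambda-3V\mathcal A^2},\qquad E=\exp\Big(2\int_{V_\infty}^Vk\Big),\qquad q=(3\mathcal A+2\tau\lambda)V\mathcal A^2k+(\mathcal A+\tau\lambda)\mathcal A^2.
$$

With $Y=EW$ and $\psi=\phi-kW$, the linearized flux is

$$
A^2\nabla W+2\phi A^2\nabla V=A^2E^{-1}\nabla Y+2\psi A^2\nabla V.\tag{3.3}
$$

In terms of $\pi_0=V\mathcal A^2$ we have

$$
k\,dV=\frac{(1-3\pi_0)\,d\pi_0}{(1-\pi_0)(1+\lambda-3\pi_0)}.
$$

Since $|\operatorname{Im}(\lambda+x)^{-1}|\le1/(2x)$ for $x>0$, and since $\operatorname{Re}k\ge0$ and $\operatorname{Re}(\lambda k)\ge0$, we obtain

$$
|E|\asymp1,\qquad|\arg E|\le\int_0^{1/3}\frac{d\pi_0}{1-\pi_0}=\log\tfrac32,\qquad\operatorname{Re}q\ge\alpha^3.\tag{3.4}
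$$

Let $\mathcal E^2=\int A^2|\nabla Y|^2+\kappa\int_{s\ge R_3}|W|^2$.

**Lemma 3.2.** *Every solution of (3.2) satisfies $\mathcal E\lesssim\sigma\sqrt L\,N$ and $\|\Phi\|_{\mathcal X}\preceq N$.*

*Proof. Step 1: the discs $s\le R$.* Fix a centre, write $a=a_j$, and expand in $e^{in\vartheta}$. Put

$$
\Lambda_n=\log(2+s)\ \ (|n|\ne1),\qquad\Lambda_{\pm1}=\frac{aw(1+s)+1}A,\qquad v_n=\sup_{s\le R}\Big(\frac{|\phi_n|}{\Lambda_n}+|Z_n|\Big).
$$

Let $d_0=0$ and $d_n=|W_n(R)|$ for $n\ne0$. Let $r_n=L^C\sup|f_{1,n}|$ and $r_n'=L^C\sup|f_{2,n}|$. Since the Hölder exponent exceeds $1/2$, we have $\sum r_n^2\lesssim N^2$ and $\sum r_n'^2\lesssim\sigma^2N^2$. The trace inequality gives $\sum d_n^2\lesssim\mathcal E^2$.

Let $g_n$ be the $n$-th mode of $f_2+\kappa[(3A+2\tau\lambda)P\phi+(A+\tau\lambda)Z]$. Put

$$
W^p(s)=\int_0^s\Big(-2\phi_nV'+\frac1{\rho A^2}\int_0^\rho g_n\rho'd\rho'\Big)d\rho,\qquad\mathcal D_n=\frac1s\partial_s(sA^2\partial_s)-\frac{n^2A^2}{s^2}.
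$$

Then $\mathcal D_n(W_n-W^p)=n^2s^{-2}A^2W^p$. Recall that $\kappa A\lesssim\sigma(w+a^{-1})$.

For $|n|\ne1$ we have $|W^p|\lesssim(\sigma v_n\log L+r_n')U$. If $n=0$, then $W_0-W^p$ is constant. If $n\ne0$, then $\mathcal D_nU\le-n^2A^2U/(2s^2)$, so $U$ is a barrier.

For $|n|=1$ we have instead $A^2|W^p|\lesssim(\sigma v_n+r_n')\min(s^2,1)$. In $U$, multiply the integrand by $1+\log(R/\max(\rho,1))$ and the constant by $\log L$. The resulting function $U_1$ satisfies $U_1\lesssim U\log L$ and $\mathcal D_1U_1\le-c\min(1,s^{-2})$.

In all cases, the maximum principle and (2.5) give, after enlarging $C$ in $r_n'$,

$$
|Z_n-\delta_{n0}\eta_jA^2a^{-2}|\lesssim(\sigma v_n\log L+r_n')(\omega+1_{|n|=1})+d_n\omega.\tag{3.5}
$$

By (2.5), for $s_0\le s\le R$,

$$
\begin{aligned}(\Delta-1+3P)(aw\log(2+s)+\log L)&\le-cA\omega,\\(\Delta-1+3P)(aw(1+s)+C)&\le-cA.\end{aligned}\tag{3.6}
$$

We apply these barriers to $|B_n|$, using Kato's inequality and $\operatorname{Re}\lambda\ge0$. After absorbing $\sigma v_n\log L$, we get

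$$
v_n\lesssim\sup_{s\le s_0}|\phi_n|+|\phi_n(R)|+d_n+r_n+r_n'+(|\eta_j|+N_0)1_{|n|\le1}.\tag{3.7}
$$

Moreover

$$
\sum_n\sup_{s\le s_0}|\phi_n|^2\lesssim\|\phi\|_{H^2(s\le s_0)}^2\lesssim N^2+\|Z\|_{L^2(s\le s_0+1)}^2.
$$

Let $v$ be the largest value of $(\sum v_n^2)^{1/2}$ over the centres, and put $N'=N+\mathcal E$. We have shown that $v\lesssim N'+\|\phi(R,\cdot)\|_{L^2(d\vartheta)}$.

*Step 2: the function $\psi$ outside the discs.* By (2.8), $Q=B-\mathcal AkW$ satisfies

$$
\Delta Q-(1+\lambda-3P)Q=-\Delta(\mathcal AkW)+A(f_0+f_1)+O(|A-\mathcal A||W|)\quad\text{for }s\ge R/4.\tag{3.8}
$$

The left side is coercive. Let $\varpi>0$ be a weight with $|\nabla\log\varpi|\le c_0$, where $c_0$ is small. Test (3.8) with $\varpi^2e^{-2c_0(R/2-s)_+}\bar Q$, cut off at $s=R/4$. This gives

$$
\|\varpi\psi\|+\|\varpi\nabla\psi\|\lesssim\|\varpi\nabla W\|+o(1)\|\varpi W\|+\|\varpi(f_0+f_1)\|+\varepsilon^cv\max_{R/4\le s\le R}\varpi.\tag{3.9}
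$$

The $L^2$ norms are over $s\ge R/2$ on the left and over $s\ge R/4$ on the right.

Take $\varpi=e^{-c_0|s-R|}$. The trace inequality and (3.5) give $\|\phi(R,\cdot)\|_{L^2(d\vartheta)}\lesssim N'+o(v)$. Hence $v\lesssim N'$.

Put $\mathcal K=\mathcal E+\sigma\sqrt L\,N'$. By (3.5) and $a^{-2}\lesssim\sigma L$, the mean of $Y$ on each circle $s=R$ is $O(\sigma LN')$. The logarithmic Hardy inequality gives, on $s\ge R/4$,

$$
\|W/s\|\lesssim L\mathcal K,\qquad\|\nabla W\|\lesssim\mathcal K,\qquad\sqrt\kappa\,\|W\|_{L^2(R/4\le s\le R_3)}\lesssim\mathcal K/L.\tag{3.10}
$$

Now take $\varpi=1/s$ and $\varpi=\sqrt\kappa$ in (3.9), and recall that $P\lesssim\sigma L\lesssim1$. We obtain

$$
\sigma\|\psi/s\|_{L^2(s\ge R)}+\sqrt\kappa\,\|P\psi\|_{L^2(s\ge R)}=o(\mathcal K).\tag{3.11}
$$

*Step 3: the energy estimate.* Test the second equation of (3.2) with $\bar Y$ and use (3.3). For $s\ge R$, the zero order term is $\kappa[(q+o(1))W+O(|P\psi|)]$. For $s\ge R_3$ we have $E=1+o(1)$. By (3.4), the real part of the principal terms is therefore at least $c\mathcal E^2$. The other terms are estimated as follows.

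- By Step 1, $\|\psi A\nabla V\|_{L^2(s\le R)}\lesssim\sigma\sqrt L\,N'$. The rest of this norm is $o(\mathcal K)$ by (3.11).
- On $s\le R$, (3.5) gives $|Z|\lesssim w^2N'+O^*(\mathcal K)$ in $L^2(d\vartheta)$. So the zero order terms there contribute $O(\kappa a^{-1}N'^2)+O^*(\kappa\mathcal K^2)$, and $\kappa/a\lesssim\sigma^2L$.
- The remaining zero order errors are $o(\mathcal K^2)$ by (3.10) and (3.11).
- The averages of $Y$ over unit discs are $O^*(\mathcal K)$. Hence $f_2=\nabla\cdot F+g$ contributes $O(\sigma N\mathcal K)$.

Thus $\mathcal E\lesssim\sigma\sqrt L\,N'$. Since $\sigma\sqrt L\to0$, we may replace $N'$ by $N$.

Finally, Step 1 and (3.9) with exponential weights bound $\phi$ and $Z$ by $O^*(N)$ in $L^2$ on every unit disc. By (3.5) and (3.10), $A^2$ times the $L^2$ oscillation of $W$ on such a disc is $O^*(\sigma N)$. The system is triangular, so local elliptic estimates give the bound in $\mathcal X$. ∎

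### 3.3. Passage to the limit

**Lemma 3.3.** *Suppose that $\varepsilon\to0$, $\lambda\to\lambda_0$, $N\lesssim1$ and $L^{C_0}\|(f_1,f_2)\|_{\mathcal Y}\to0$. Along a subsequence, $c_j$ and $\eta_j$ converge, and $w\phi\to b_j\in H^2(\mathbb R^2)$ locally near the $j$-th centre. The limits satisfy*

$$
(L_0-\lambda_0)b_j+\eta_jw^3=wf_{0,j}+c_j\cdot\zeta,\qquad\eta_j=-3\bar x-\frac3{1+\theta_0}(x_j-\bar x).\tag{3.12}
$$

*Here $f_{0,j}$ is the local limit of $f_0$, $\zeta=\chi\nabla w$, $x_j=\int w^2b_j/m_3$, and $\bar x$ is the mean of the $x_j$.*

*Proof.* By Step 1, $\|\phi(s,\cdot)\|_{L^2(d\vartheta)}\lesssim1+s$ and $Z\to\eta_jw^2$. This gives the first equation.

Put $I_j=\eta_j+3x_j$, and write $f_2=\nabla\cdot F+g$. Integrate the second equation of (3.2) over a disc of radius $s\in[R,R_3]$. By (2.2), (3.10) and (3.11), the flux of the field (3.3) minus $F$ through its boundary is $2\pi\sigma(I_j+o(1))$.

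Let $\hat E$ and $\hat{\mathcal A}$ be the values of $E$ and $\mathcal A$ at $\mathcal H^{-1}(\sigma(\theta L+\log s))$. Multiply the flux identity by $\hat E/(2\pi s\hat{\mathcal A}^2)$ and integrate in $s$. By (2.8), (3.11) and the Cauchy–Schwarz inequality, the angular mean $Y_0$ satisfies

$$
Y_0(R_3)-Y_0(R)=\sigma L(\mathcal ZI_j+o(1)),\qquad\mathcal Z=\lim\frac1L\int_R^{R_3}\frac{\hat E\,ds}{s\hat{\mathcal A}^2}.
$$

By (3.4), $\operatorname{Re}\mathcal Z>0$. If $\theta_0>0$, then $\mathcal Z=\alpha^{-2}$.

Let $\sigma Lz$ be the mean of $Y$ over $\Omega_\varepsilon$. It differs from $Y_0(R_3)$ by $O(\sqrt{\log L}\,\mathcal E)=o(\sigma L)$. By (3.5), $Y_0(R)=\sigma L(\theta_0\eta_j/\alpha^2+o(1))$. Therefore

$$
z=\theta_0\eta_j/\alpha^2+\mathcal ZI_j+o(1).
$$

Integrating the second equation over all of $\Omega_\varepsilon$ gives

$$
2\pi\sum_jI_j+\frac{|\Omega|L}D\,q(V_\infty)z=o(1+L/D).
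$$

If $\theta_0=0$, then $I_j=\lim z/\mathcal Z$. Both $1/\mathcal Z$ and $q$ have positive real part, so $z\to0$ and $I_j=0$. If $\theta_0>0$, then $L/D\to0$, so $\sum I_j=0$ and $I_j+\theta_0\eta_j$ is independent of $j$. In both cases (3.12) follows. ∎

We call (3.2) *projected* if the $c_j$ are unknowns and $\int B\zeta_j=0$. We call it *unprojected* if $c_j=0$.

If $K\ge2$ and $\theta_0>1/2$, let $\Sigma$ be the set of eigenvalues of (3.1) in $\operatorname{Re}\lambda\ge0$ for $\mu=3/(1+\theta_0)$. Otherwise let $\Sigma=\emptyset$. The set $\Sigma$ consists of zeros of $1-\mu\mathcal F$. It is discrete and does not contain $0$.

**Proposition 3.4.** *Let $\lambda$ range over a compact subset of $\{\operatorname{Re}\lambda\ge0\}\setminus\Sigma$. For small $\varepsilon$ the projected problem is uniquely solvable, and*

$$
N\lesssim N_0+L^{C_0}\|(f_1,f_2)\|_{\mathcal Y}.
$$

*The same holds for the unprojected problem if the compact set does not contain $0$.*

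*Proof.* The problems are Fredholm of index zero, so it suffices to prove the estimate. If it fails, there are solutions with $N=1$ and data tending to zero. Apply Lemma 3.3.

The nonradial part of $b_j$ solves $(L_0-\lambda_0)b=c_j\cdot\zeta$, and $L_0\le0$ on nonradial functions. In the projected case, testing with $b$ gives $b\in\ker L_0$. The constraint then gives $b=0$, and so $c_j=0$. In the unprojected case $b=0$ because $\lambda_0\ne0$.

The mean over $j$ of the radial parts solves (3.1) with $\mu=3$. Their differences solve it with $\mu=3/(1+\theta_0)$. They all vanish, by Lemma 3.1 and the definition of $\Sigma$. Hence $N\to0$, a contradiction. ∎

## 4. The existence of multiple spike solutions

### 4.1. The projected problem

The nonlinear remainder in the first equation is

$$
f^{\rm nl}=P(3\phi^2+\phi^3)+Z(3\phi+3\phi^2+\phi^3).
$$

In the second equation it is $\nabla\cdot F^{\rm nl}-\kappa Af^{\rm nl}$, where

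$$
F^{\rm nl}=(2\phi+\phi^2)A^2\nabla W+\phi^2A^2\nabla V.
$$

Since $\|\kappa A\|_{L^1}+\|A^2\nabla V\|_{L^2}\preceq\sigma$, the remainder is a polynomial map from $\mathcal X$ to $\mathcal Y$ with coefficients $O^*(1)$. Lemmas 2.3 and 3.2, Proposition 3.4 and the contraction mapping principle give the following.

**Proposition 4.1.** *For $\xi$ near $\xi^0$ there are $\Phi(\xi)$ and $c(\xi)$, with $\int B\zeta_j=0$ and*

$$
\|\Phi\|_{\mathcal X}+|c|\preceq\varepsilon^{2/3},
$$

*such that $(A_\varepsilon,V_\varepsilon)=(A(1+\phi),V+W)$ solves (2.1) with $\sum a_jc_j\cdot\zeta_j$ on the right side of the first equation. All $\xi$-derivatives of $\Phi$ and $c$ are $O^*(1)$.*

For the last assertion, note that the pulled-back equations have coefficients that are smooth functions of $(\varepsilon y,\xi)$ and are Euclidean near the centres. By Lemmas 2.1 and 2.2, all their $\xi$-derivatives are $O^*(1)$ as maps from $\mathcal X$ to $\mathcal Y$. So the fixed point equation may be differentiated.

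### 4.2. The force on a spike

The force is of order $\sigma\varepsilon L$, far below the bound just obtained. We compute it from the first Fourier mode. In the next lemma $(A,V)$ is the radial solution of Lemma 2.1 and $\lambda=0$.

**Lemma 4.2.** *There is a positive $M(t)\asymp L$, with all derivatives $O^*(1)$, such that the following holds. Let $\Phi$ have angular frequency one and solve*

$$
\mathcal L_0\Phi=(f+A^{-1}ac\cdot\zeta,\ \nabla\cdot F+g)\quad\text{on }s\le R_2,\qquad\int B\zeta=0.
$$

*Assume that*

$$
|f|\le\delta(1+s),\quad|F|+|\nabla\cdot F|\le\delta,\quad|g|\le\frac\delta{1+s},\quad|\psi(R_2,\cdot)|\le\delta R_2.
$$

*If $\mathcal A^2W=\mathbf h\cdot y$ on $s=R_2$, then $c=-M(t)\mathbf h+O^*(\delta)$.*

*Proof.* By symmetry we may take real functions of the form $W(s)\cos\vartheta$, so that $c$ and $\mathbf h$ are scalars. Put $d=W(R)$ and $\delta'=L^C\delta$.

*The disc $s\le R$.* Estimate (3.7) and the compactness argument of Proposition 3.4 give

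$$
v_1+|c|\lesssim|d|+|\phi(R)|+\delta'.
$$

Let $W_*$ be the regular solution of $\mathcal D_1W_*=0$ with $W_*(R)=1$. It is positive and increasing. Its flux $I=sA^2W_*'$ satisfies $0\le I'\lesssim I\omega/s$ on $[1,R]$. Since $\int_1^R\omega\,ds/s\lesssim1$ and $U(R)\asymp1$, we get $I\asymp1$ on $[1,R]$ and $a^2W_*\asymp s$ on $[0,1]$.

Applying (3.5) to $W-dW_*$ gives $A^2|W-dW_*|=o(v_1)+O(\delta')$. Testing the first equation with $\partial_1w$, and using $w'<0$, we obtain

$$
c=-\kappa_1d+o(v_1)+O(\delta'),\qquad0<\kappa_1\asymp1.\tag{4.1}
$$

Let $J=A^2W'+2\phi A^2V'-F_s$, where $F_s$ is the radial component of $F$. The equation for $W-W^p$ on $[R/2,R]$ gives

$$
RJ(R)=I(R)d+o(v_1)+O(\delta').\tag{4.2}
$$

*The annulus $R\le s\le R_2$.* Put $h=\mathcal A^2W$ and $\Xi=\sup_{R/2\le s\le R_2}(|h'|+|h|/s)$. For $\lambda=0$, the factor $E$ is a constant multiple of $\mathcal A^2$. By (2.3), $|A-\mathcal A|\lesssim(\log L)/s$. Exponentially weighted local estimates for (3.8) give

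$$
|\psi|\lesssim\Xi\log L+\delta s+\varepsilon^cv_1e^{-c(s-R)}.
$$

In particular $v_1\lesssim|d|+\Xi\log L+\delta'$. By (3.3) and $\kappa s^3\lesssim1$, the second equation becomes

$$
h'=J+O(\varrho),\qquad(sJ)'=h/s+O(\varrho),\qquad\varrho=\frac{\Xi\log L+\varepsilon^cv_1}s+\delta.
$$

Hence $|(h/s+J)'|\lesssim\varrho/s$ and $|(s^2(h/s-J))'|\lesssim s\varrho$.

Integrate these inequalities from $R$, using (4.2). Since $(\log L)/R\to0$, we find first that $v_1+R\,\Xi\lesssim|d|+\delta'$. Then

$$
2\mathbf h=\frac{h(R)}R+J(R)+o\Big(\frac{|d|}R\Big)+O(\delta')=\frac{\alpha^2+I(R)+o(1)}R\,d+O(\delta').
$$

Together with (4.1), this gives $c=-(\kappa_2+o(1))L\mathbf h+O(\delta')$ with $0<\kappa_2\asymp1$.

We have also bounded $(|\phi|+|Z|)/(1+s)$ and $|A^2\nabla W|$ by $O^*(|\mathbf h|+\delta)$. So the boundary value problem with data $\mathbf h$ and $\psi(R_2)$ is uniquely solvable. Define $-M(t)$ as the value of $c$ when $\mathbf h=1$ and all other data vanish. The formula follows by linearity. The $t$-derivatives of this solution satisfy problems of the same form with $\delta\preceq1$, which bounds the derivatives of $M$. ∎

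**Proposition 4.3.** *We have $c_j(\xi)=-\varepsilon M(t_j)\beta_j+O^*(\sigma\varepsilon^{16/15})$.*

*Proof.* On the disc $s\le2R_2$, write $(A_\varepsilon,V_\varepsilon)=(A_j(1+\phi),V_j+W)$, now relative to the radial profile. Let $\perp$ denote the nonradial part.

A bound for the gradient in $L^2\cap L^\infty$ controls the oscillation up to a power of $L$. Hence Proposition 4.1, (2.6) and (2.7) give

$$
\|\phi\|_{C^2}+|Z|\preceq\varepsilon^{3/5},\qquad\|A_j^2\nabla W\|_{C^1}\preceq\sigma\varepsilon^{2/3},\qquad|Z^\perp|+|W|\preceq\sigma\varepsilon^{3/5}.
$$

They also give $\mathbf h=\varepsilon\beta_j+O^*(\sigma\varepsilon^{2/3}/R_2)$ for the first mode.

We claim that $|\phi^\perp|\preceq\sigma\varepsilon^{3/5}$ for $s\le R_2$. Let $\tilde B$ be the difference between $A_\varepsilon$ and one of its rotations. It has zero angular mean, is orthogonal to $\zeta$, and solves

$$
\Delta\tilde B-\tilde B+3(1+O(\varepsilon^{1/2}))V_jA_j^2\tilde B=O(A_j\sup|Z^\perp|)+a_j\tilde c\cdot\zeta.
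$$

The second barrier in (3.6) remains valid up to $s=2R_2$, and the boundary values there have an exponentially small effect on $s\le R_2$. The compactness argument of Proposition 3.4 proves the claim.

It follows that the first mode of $f^{\rm nl}$ is $O^*(\sigma\varepsilon^{6/5})$. So are $F^{\rm nl}$, $\nabla\cdot F^{\rm nl}$ and $(1+s)\kappa A_jf^{\rm nl}$.

Finally, for $s\ge R_2/2$ the function $u_\varepsilon=A_\varepsilon-\mathcal A(V_\varepsilon)$ solves

$$
\Delta u_\varepsilon-(1-3P+o(1))u_\varepsilon=-\Delta\mathcal A(V_\varepsilon)=O^*(\sigma\varepsilon^{2/3}).
$$

By the maximum principle, $u_\varepsilon=O^*(\sigma\varepsilon^{2/3})$ at $s=R_2$. The first mode of $\psi$ has the same bound there. Lemma 4.2 now applies with $\delta\preceq\sigma\varepsilon^{2/3}/R_2=\sigma\varepsilon^{16/15}$. ∎

*Proof of Theorem 1.1.* All $\xi$-derivatives of the error in Proposition 4.3 are $O^*(1)$, and $\sigma\gtrsim\varepsilon^5$. Interpolation between $C^0$ and $C^n$, with $n$ large, shows that the error is $O(\sigma\varepsilon^{31/30})$ in $C^1$. By Lemma 2.2,

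$$
\frac{c_j}{\pi\sigma\varepsilon M(t_j)}\to\nabla_{\xi_j}\mathcal W\quad\text{in }C^1.
$$

Hence $c$ has a zero $\xi^\varepsilon\to\xi^0$, and

$$
\nabla_\xi c(\xi^\varepsilon)=\pi\sigma\varepsilon\,\mathbf M\big(\nabla^2\mathcal W(\xi^0)+o(1)\big),\qquad\mathbf M=\operatorname{diag}(M(t_j)I_2).\tag{4.3}
$$

At this point $(A_\varepsilon,V_\varepsilon)$ solves (2.1). Clearly $A_\varepsilon>0$, and $V_\varepsilon>0$ by the maximum principle. The asymptotics follow from Section 2 and Proposition 4.1. ∎

## 5. The stability of the spike solutions

Let $\mathcal L_\lambda^\varepsilon$ be the linearization at the exact solution. For bounded $\lambda$ it differs from $\mathcal L_\lambda$ by $O^*(\varepsilon^{2/3})$ as an operator from $\mathcal X$ to $\mathcal Y$. The difference can be included in $(f_1,f_2)$, so the results of Section 3 hold for $\mathcal L_\lambda^\varepsilon$.

Theorem 1.2 follows from three claims, which treat large, small and intermediate eigenvalues.

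**Claim 1.** *The eigenvalues with $\operatorname{Re}\lambda\ge0$ are bounded independently of $\varepsilon$.*

*Proof.* In this proof $(A,V)$ is the exact solution. It satisfies $|\nabla\log A|+P\lesssim1$ and $\|A^2\nabla V\|_{L^2}\lesssim\sigma\sqrt L$. For large $|\lambda|$, weighted resolvent estimates for the first equation give

$$
\|A^{-n}B\|_{L^2}\lesssim|\lambda|^{-1}\|A^{3-n}W\|_{L^2}\quad(n=\tfrac32,2),
$$

$$
\|A^{-2}B\|_{L^\infty}\lesssim|\lambda|^{-1/2}\sup_y\|AW\|_{L^2(B_1(y))}.
$$

Put

$$
\mathcal I=\int A^2|\nabla W|^2+\kappa\int(A+\tau|\lambda|)A^2|W|^2.
$$

Join any point to the nearest centre by a chain of $O(L)$ discs, of dyadic size for $s\ge R$ and of unit size for $s\le R$. Along the chain $A$ is nondecreasing up to a constant factor, and $\kappa A\asymp\sigma$ near the centre. The Poincaré inequality gives

$$
\sup_y\|AW\|_{L^2(B_1(y))}^2\lesssim(L+\sigma^{-1})\mathcal I\lesssim\mathcal I/\sigma.
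$$

Test the second equation with $\bar W$. The terms without $\phi$ have total modulus at least $c\mathcal I$. The flux term containing $\phi$ is at most

$$
2\|A^{-2}B\|_{L^\infty}\|A^2\nabla V\|_{L^2}\|A\nabla W\|_{L^2}\lesssim|\lambda|^{-1/2}\sqrt{\sigma L}\,\mathcal I.
$$

The other terms are $O(\mathcal I/|\lambda|)$. For large $|\lambda|$ we conclude that $W=0$, and then $B=0$. ∎

**Claim 2.** *There is $\delta_0>0$ with the following property. If $\nabla^2\mathcal W(\xi^0)$ is positive definite, there is no eigenvalue with $\operatorname{Re}\lambda\ge0$ and $|\lambda|\le\delta_0$. Otherwise there is one with $\operatorname{Re}\lambda>0$.*

*Proof.* For $X\in\mathbb C^{2K}$, let $T_X$ be $\varepsilon$ times the derivative of the family of Proposition 4.1 at $\xi^\varepsilon$ in the direction $X$. Here the derivative is taken in the original coordinates. Since $c(\xi^\varepsilon)=0$,

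$$
\mathcal L_0^\varepsilon T_X=\Big(A^{-1}\sum_ja_j(\varepsilon\nabla_\xi c\,X)_j\cdot\zeta_j,\ 0\Big).
$$

Up to $O^*(\varepsilon|X|)$, $T_X$ is the perturbation $-\tilde X\cdot\nabla_y(A_\varepsilon,V_\varepsilon)$. Here $\tilde X$ is the velocity field of the diffeomorphisms, which equals $X_j$ near the $j$-th centre. Thus every $\Phi$ is uniquely the sum of some $T_X$ and a function satisfying the constraints $\int B\zeta_j=0$.

Write $\mathcal L_\lambda^\varepsilon=\mathcal L_0^\varepsilon-\lambda\mathcal M$. Then

$$
\mathcal MT_X=(f_0,0)+O^*(\varepsilon^{2/3}|X|)\quad\text{in }\mathcal Y,\qquad f_0=-\tilde X\cdot\nabla A/A,
$$

and $f_0$ is a core source of size $O(|X|)$. Let $\mathcal N(\lambda)X$ be the multiplier $c$ of the projected problem with right side $\mathcal MT_X$. By uniqueness in Proposition 3.4, $\lambda$ is an eigenvalue if and only if

$$
\det\big(\lambda\mathcal N(\lambda)+\varepsilon\nabla_\xi c\big)=0.
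$$

The matrix $\mathcal N$ is holomorphic in $\lambda$.

In the limit (3.12), the nonradial part solves $(L_0-\lambda_0)b=-X_j\cdot\nabla w+c_j\cdot\zeta$. Testing with $\nabla w$ gives

$$
\mathcal N(\lambda)=n_0I+O(|\lambda|)+o(1),\qquad n_0=\frac{\int(\partial_1w)^2}{\int\chi(\partial_1w)^2}>0.
$$

Choose $\delta_0$ small. By (4.3), the zeros with $|\lambda|\le\delta_0$ are $O(\sigma\varepsilon^2L)$. After the scaling $\lambda=\sigma\varepsilon^2L\tilde\lambda$, the equation converges to

$$
\det\big(n_0\tilde\lambda+\pi\mathbf M_0\nabla^2\mathcal W(\xi^0)\big)=0,\qquad\mathbf M_0=\lim\mathbf M/L>0.
$$

Its roots are real and nonzero. The number of positive roots equals the Morse index of $\xi^0$. The claim follows from Hurwitz's theorem. ∎

**Claim 3.** *If $K=1$ or $\theta_0<1/2$, there is no eigenvalue with $\operatorname{Re}\lambda\ge0$ and $|\lambda|\ge\delta_0$. If $K\ge2$ and $\theta_0>1/2$, there is an eigenvalue tending to some $\lambda_*>0$.*

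*Proof.* In the first case $\Sigma=\emptyset$, so Claim 1 and Proposition 3.4 apply.

In the second case $\mu=3/(1+\theta_0)<2$. Take $\lambda_*$ from Lemma 3.1. Suppose there is no eigenvalue in a small closed disc about $\lambda_*$ that meets $\Sigma$ only at its centre. Choose a smooth radial $f$, supported in $s\le2$, such that

$$
n(\lambda):=m_3^{-1}\int w^2(L_0-\lambda)^{-1}(wf)
$$

does not vanish at $\lambda_*$. Solve the unprojected problem with $f_0=f$ at the first centre and $f_0=-f$ at the second.

Then $\eta_1(\lambda)$ is holomorphic in the disc. By Proposition 3.4 it is uniformly bounded on the boundary circle. By Lemma 3.3 it converges there to

$$
-\frac{\mu\,n(\lambda)}{1-\mu\mathcal F(\lambda)}.
$$

By Cauchy's formula this function extends holomorphically to the disc. But it has a pole at $\lambda_*$, a contradiction. ∎

## 6. A lower bound for the number of spikes

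*Proof of Theorem 1.3.* We use the variable $x$, and we may assume that $n\le L$. Integration of (1.1) gives $\int PA=\gamma|\Omega|$ and $\int A=(\alpha+\gamma)|\Omega|$. The maximum principle gives $A\ge\alpha$.

Outside the discs,

$$
\varepsilon^2\Delta A\ge\tfrac23\big(A-\tfrac32\alpha\big).
$$

The standard exponential decay estimate for subsolutions, together with the $L^1$ bound, gives $A\le\frac32\alpha+o(1)$ at distance at least $2\sqrt\varepsilon$ from the centres. In that region $PA\le\alpha/2+o(1)$ and $V\le V_1:=1/(3\alpha^2)$.

Test $D\nabla\cdot(A^2\nabla V)=PA-\gamma$ with $(V_1-V)_+$. This gives

$$
D\int_{\{V\le V_1\}}A^2|\nabla V|^2\le V_1\gamma|\Omega|.
$$

Let $\Theta$ be the logarithmic cutoff that vanishes within distance $2\sqrt\varepsilon$ of the centres and equals $1$ beyond distance $\varepsilon^{1/4}$. Then $\int|\nabla\Theta|^2\lesssim n/L$. Testing with $\Theta$, we obtain

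$$
\big(\gamma-\tfrac\alpha2-o(1)\big)|\Omega|\le\int(\gamma-PA)\Theta=D\int A^2\nabla V\cdot\nabla\Theta\lesssim\Big(\frac{Dn}L\Big)^{1/2}.
$$

This proves the theorem. ∎
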